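\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Zt}{\mathbb Z_{(2)}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Two-adic powers-of-forms decomposition]
{Powers-of-forms decompositions of high rank from Frobenius congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of forms $q_1,\dots,q_m$ of degree $k$ in $n$ variables
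from a weighted sum of their $d$-th powers, given in exact rational arithmetic.
The addends are arbitrary up to a small random perturbation on a grid. In this
smoothed setting, known algorithms reach rank $\widetilde{\mathcal O}(n)$ for
cubes of quadratics. In general, they reach rank $n^{\mathcal O(d)}$, with an
exponent that does not grow with $k$. We give a deterministic polynomial-time
algorithm that reaches rank $\Theta(n^2)$ for cubes of quadratics,
$\Theta(n^k/\log n)$ for cubes of $k$-forms, and
$\Theta(n^{k\lfloor (d-1)/3\rfloor})$ for all $d\ge4$. Only the last binary
digit of each coefficient has to be random. The other digits and the weights may
be chosen by an adversary. The method rests on a congruence: modulo $2$, suitably
normalized coefficients of a $d$-th power form a matrix of rank one. As an
application, mixtures of $\Theta(n^2)$ Gaussians with parameters on a grid,
arbitrary means and smoothed covariances are recovered exactly from their moments
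of degree at most six.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{powers-of-forms (POF) decomposition} of \emph{rank} $m$ writes a form $f$
in $X=(X_1,\dots,X_n)$ as
\begin{equation}\label{eq:pof}
 f=\sum_{i=1}^m\lambda_iq_i^d,
\end{equation}
with \emph{addends} $q_i$ of degree $k$ and scalar \emph{weights} $\lambda_i$.
For $k=1$, finding it is symmetric tensor decomposition. For $k=2$, it is the
moment problem for mixtures of centered Gaussians. For general $k$, it is the
reconstruction problem for a class of arithmetic circuits of depth four.

Uniqueness is fairly well understood. For $d\ge3$, general decompositions are
identifiable up to rank of order $n^{k(d-1)}$, see \cite{BCMO} and the discussion
in \cite{Blo}. Algorithms lag far behind. For cubes of quadratics, Ge, Huang and
Kakade \cite{GHK} reached rank $\mathcal O(\sqrt n)$. Bafna, Hsieh, Kothari and Xu
\cite{BHKX} reached $\widetilde{\mathcal O}(n)$. Blomenhofer \cite{Blo} used
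semidefinite programming to reach $n-1$ on Euclidean open sets of addends, given
also the sum of their squares, and found numerical evidence that rank
$\Theta(n^2)$ should be tractable. Higher powers were first treated by Garg, Kayal
and Saha \cite{GKS}, see also \cite{CGKMS}. For $d\ge9$ divisible by $3$, the
bound in \cite{BHKX} is $\widetilde{\mathcal O}(n^{2kd/(3(5k-4))})$. Its exponent
is at most $2d/9$, however large $k$ is. The worst-case algorithms of Kaplan,
Shpilka and Tal \cite{KST} recover the addends when $d$ is large compared with
$m$, which is a different regime.

Two questions were left open in \cite[Section~1.2]{BHKX}. Can the linear bound
for cubes of quadratics be raised to $n^2$, or is superlinear rank hard? And can
an efficient algorithm reach rank $n^{g(k)d}$ with $g(k)\to\infty$? We obtain
both bounds for addends that are smoothed on a grid. Throughout, $k\ge2$ and
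$d\ge3$ are fixed, and all unspecified constants depend only on them. The task is
the following.
\begin{align*}
 (\mathrm{PoF})\qquad\text{given}\quad&f\in\Q[X]_{kd}\text{ as in \eqref{eq:pof}, with }
   q_i\in\Z[X]_k,\ \lambda_i\in\Q\setminus\{0\},\\
 &\text{and a bound $B$ on the bit lengths of the $\lambda_i$ and of the
   coefficients of the $q_i$},\\
 \text{find}\quad&\text{the pairs $(\lambda_i,q_i)$, up to order and rescaling }
   (\lambda,q)\mapsto(t^{-d}\lambda,tq).
\end{align*}
Rational addends are included, since denominators can be moved into the weights.

\subsection{Overview of contributions and main results}

Put
\begin{equation}\label{eq:a}
 a:=\max\Bigl\{1,\Bigl\lfloor\frac{d-1}3\Bigr\rfloor\Bigr\},\qquad
 m_{k,d}(n):=\begin{cases}n^k/\log n,&d=3\text{ and }k\ge3,\\
 n^{ka},&\text{otherwise.}\end{cases}
\end{equation}
Our condition for success depends only on the residues of the addends modulo $2$.

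\begin{theorem}\label{thm:main}
There are a constant $c>0$ and a deterministic algorithm such that the following
holds for all large $n$ and all $m\le c\,m_{k,d}(n)$. All but a fraction
$n^{-10}$ of the tuples in $\F[X]_k^m$ have this property: for \emph{all}
$q_1,\dots,q_m\in\Z[X]_k$ that reduce to the tuple, and \emph{all} nonzero
rational weights, the algorithm solves $(\mathrm{PoF})$ with
$(nB)^{\mathcal O(1)}$ bit operations.
\end{theorem}

The good tuples are described by explicit conditions that can be checked in
polynomial time. For them, Theorem~\ref{thm:algo} is an algorithmic uniqueness
theorem. Nothing is assumed about the real geometry or the conditioning of the
addends, so the perturbation may be as small as one likes.

\begin{corollary}\label{cor:smoothed}
Let $n,m$ be as in Theorem~\ref{thm:main}. Take arbitrary real $k$-forms
$p_1,\dots,p_m$ and a rational mesh $h>0$. Obtain $q_1,\dots,q_m$ by applying one
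of the following operations independently to every coefficient.
\begin{enumerate}[(a)]
\item Round down to $h\Z$, and add $h$ with probability $1/2$.
\item Add a Gaussian $\mathcal N(0,\varrho^2)$, and round to the nearest point of
 $h\Z$. Here, $\varrho\ge Ch\sqrt{\log n}$ for a suitable constant $C$.
\end{enumerate}
With probability at least $1-2n^{-10}$, the sum $\sum_i\lambda_iq_i^d$ is
decomposed in polynomial time, for every choice of nonzero rational weights.
\end{corollary}

\subsection{Learning parameters of Gaussian mixtures}

The method is not restricted to centered Gaussians. For a Gaussian with
covariance matrix $\Sigma$, we call $X^T\Sigma X$ its \emph{covariance form}.

\begin{theorem}\label{thm:gmm}
There is $c>0$ such that the following holds for large $n$, all $m\le cn^2$ and
all $H\in\N$. Fix arbitrary positive rational mixing weights and arbitrary means
$\mu_1,\dots,\mu_m\in H^{-1}\Z^n$. Let $c_1,\dots,c_m\in H^{-2}\Z[X]_2$ be random
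covariance forms such that the residues of the $H^2c_i$ modulo $2$ are
independent and uniform. With probability at least $1-n^{-10}$, the resulting
Gaussian mixture has the following properties.
\begin{enumerate}[(a)]
\item Its parameters are computed exactly, in polynomial time, from $H$, a bound
 on their bit lengths, and its moments of degrees $4$, $5$ and $6$.
\item If the weights lie in $H^{-1}\Z$ and all entries of the means and
 covariances are at most $H$ in absolute value, then its parameters are computed
 exactly, with probability $0.99$, from $(nH)^{\mathcal O(1)}$ samples in time
 $(nH)^{\mathcal O(1)}$.
\end{enumerate}
\end{theorem}

For instance, one may apply operation (a) of Corollary~\ref{cor:smoothed}, with
$h=H^{-2}$, to any covariance forms whose matrices are $\succeq2nH^{-2}I_n$.

\subsection{Relevance of results}

The table compares the ranks that are reached for smoothed addends in the bit
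model. In the last two rows, $d\ge9$ is a multiple of $3$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 &\text{\cite[Theorem 1.1]{BHKX}}&\text{Corollary \ref{cor:smoothed}}\\ \hline
 k=2,\ d=3&\widetilde{\mathcal O}(n)&\Theta(n^2)\\
 k\ge3,\ d=3&\text{not covered}&\Theta(n^k/\log n)\\
 k=2,\ d=6&\widetilde{\mathcal O}(n^2)&\Theta(n^2)\\
 k=2&\widetilde{\mathcal O}(n^{2d/9})&\Theta(n^{2d/3-2})\\
 k\ge2&\widetilde{\mathcal O}(n^{2kd/(3(5k-4))})&\Theta(n^{kd/3-k})
\end{array}
\]
For $d=3$, the order $n^k$ is what Jennrich's algorithm \cite{Har} would achieve
if it were handed the unsymmetrized tensor $\sum_i\lambda_iq_i^{\otimes3}$. That
tensor determines $f$. An algorithm for rank $\omega(n^k)$ would therefore also
decompose smoothed third order tensors whose rank is superlinear in the
dimension.

The gain has a price. Our condition is arithmetic, and we make no claim about
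Zariski general addends over $\mathbb R$ or $\mathbb C$. The theorem of
\cite{BHKX} allows every perturbation without heavy atoms, whereas we need
equidistributed parities. The grid is one for the coefficients of the forms, so
the off-diagonal entries of a covariance matrix lie on a grid twice as fine as
the diagonal ones. Input noise is tolerated only if it can be removed by
rounding, as in Theorem~\ref{thm:gmm}(b). In particular, that theorem raises the
rank $\sqrt n$ of \cite{GHK} to $n^2$, but it does not cover their continuous
parameters. In its reliance on exact data, the method resembles the lattice
algorithms of \cite{ZSWB}.

Several ingredients are borrowed. Undoing the symmetrization on a known span of
addends is the strategy of \cite{GHK,BHKX,Blo}. Splitting two vector spaces under
a family of linear maps is central to \cite{GKS}. Lifting an additive
representation from its residues appears for sparse interpolation in \cite{AKP}.
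The new point is that the span can be read off modulo $2$, at ranks far beyond
those of the earlier methods.

\section{Preliminaries}

\subsection*{Notation}
Let $v$ be the $2$-adic valuation on $\Q$, and let $\Zt$ be the ring of fractions
with odd denominator. We write $[X^\gamma]f$ for a coefficient of $f$, and
$X_S:=\prod_{x\in S}X_x$. A $k$-form is written $q=\sum_\mu q_\mu\mu$, where $\mu$
runs over the monomials of degree $k$. For a $k$-set $e$ of variables, $q_e$ is
the coefficient of $X_e$. The degree $t$ part of a graded algebra $R$ is $R_t$.
Homogeneous elements $w_1,\dots,w_m\in R$ have \emph{no syzygies of degree $t$}
if $\sum_iw_i\delta_i=0$ with $\delta_i\in R_t$ forces all $\delta_i=0$.

\subsection{Divided powers in characteristic two}

For a $k$-form $q$ over any commutative ring, put
\[
 q^{[j]}:=\sum_{|E|=j}\ \prod_{\mu\in E}q_\mu\mu,
\]
where $E$ runs over the sets of $j$ distinct monomials of degree $k$. This is a
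substitute for $q^j/j!$. We use it in the two algebras
\[
 A:=\F[X]/(\mu^2:\deg\mu=k),\qquad \Lambda:=\F[X]/(X_1^2,\dots,X_n^2).
\]
The second is a quotient of the first. A monomial $X^{2\nu+\sigma}$ with
$\sigma\in\{0,1\}^n$ is nonzero in $A$ if and only if $|\nu|<k$. In particular,
$A_t=\F[X]_t$ for $t<2k$.

In $\Lambda$, the coefficient of $X_S$ in $q^{[j]}$ is the sum of
$q_{e_1}\cdots q_{e_j}$ over the partitions of $S$ into $k$-sets. The partial
derivatives act on $\Lambda$, and
\begin{equation}\label{eq:der}
 \partial_xq^{[j+1]}=q^{[j]}\,\partial_xq\qquad\text{in }\Lambda.
\end{equation}
At $X_S$ with $x\notin S$, this is the expansion along the block containing $x$.
If $x\in S$, each term on the right involves two different $k$-sets containing
$x$, and exchanging them cancels the terms in pairs.

\subsection{A Frobenius congruence}

For $0\le j<d/2$, let $\Gamma_j$ be the set of exponents $\gamma=2\alpha+\sigma$
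with
\[
 |\gamma|=kd,\qquad\sigma\in\{0,1\}^n,\qquad kj\le|\alpha|<k(j+1),\qquad
 X^\alpha\ne0\text{ in }A.
\]
Define a linear map on $\Q[X]_{kd}$ by
\[
 \Phi_j(f):=\Bigl(\frac{2^j}{d!}\,[X^\gamma]f\Bigr)_{\gamma\in\Gamma_j}.
\]
For $w\in\F[X]_{kj}$ and $P\in\F[X]_{k(d-2j)}$, let
$\langle w,P\rangle_j:=([X^\gamma]\,w^2P)_{\gamma\in\Gamma_j}$.

\begin{lemma}\label{lem:pairing}
The pairing $\langle\cdot,\cdot\rangle_j$ is well defined and bilinear on
$A_{kj}\times A_{k(d-2j)}$.
\begin{enumerate}[(a)]
\item The entries of $\langle w,P\rangle_j$ with $|\alpha|=kj$ are the coordinates
 of the tensor $w\otimes P\in A_{kj}\otimes\Lambda_{k(d-2j)}$.
\item If $w_1,\dots,w_m\in A_{kj}$ have no syzygies of degree less than $k$, then
 the map $(P_i)_i\mapsto\sum_i\langle w_i,P_i\rangle_j$ is injective on
 $A_{k(d-2j)}^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\sum_\sigma X^\sigma P_\sigma^2$ with $\sigma\in\{0,1\}^n$. The entry at
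$2\alpha+\sigma$ is $[X^\alpha](wP_\sigma)$, where $P_\sigma$ has degree
$|\alpha|-kj<k$. So $\langle w,P\rangle_j$ lists the products $wP_\sigma\in A$ for
all $P_\sigma$ of degree less than $k$. These $P_\sigma$ carry exactly the
coefficients of $P$ at the monomials that are nonzero in $A$. Those of degree $0$
are the squarefree coefficients of $P$. All claims follow.
\end{proof}

\begin{lemma}\label{lem:frob}
The entries of $\Phi_j(q^d)$ are polynomials over $\Zt$ in the coefficients of
$q$. The entry at $\gamma$ is congruent modulo $2$, as a polynomial, to
$[X^\gamma]\,(q^{[j]})^2q^{[d-2j]}$.
\end{lemma}

\begin{proof}
By the multinomial theorem, the entry at $\gamma=2\alpha+\sigma$ is the sum of
$2^j\prod_\mu q_\mu^{n_\mu}/n_\mu!$ over all $(n_\mu)$ with
$\prod_\mu\mu^{n_\mu}=X^\gamma$. If $n_\mu\ge4$, then $\mu^2$ divides $X^\alpha$,
which is excluded. Hence $v(\prod_\mu n_\mu!)=|E|$, where
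$E:=\{\mu:n_\mu\ge2\}$. The product of the monomials in $E$ divides $X^\alpha$, so
$|E|\le j$. Every term is thus integral, and it is odd exactly if $|E|=j$.

The odd terms correspond bijectively to pairs of sets $(E,E')$ with $|E|=j$ and
$|E'|=d-2j$, via $n_\mu=2\cdot1_E(\mu)+1_{E'}(\mu)$. It remains to note that
$(q^{[j]})^2\equiv\sum_{|E|=j}\prod_{\mu\in E}(q_\mu\mu)^2$ modulo $2$.
\end{proof}

\begin{corollary}\label{cor:lin}
Let $\lambda\in\Q$ and $s\in\Z$ with $v(\lambda)<s$. Let $q,\delta\in\Zt[X]_k$ and
$\varepsilon\in\Zt$. Put $\lambda'=\lambda+2^s\varepsilon$ and
$q'=q+2^{s-v(\lambda)}\delta$. Then $2^{-s}\Phi_j(\lambda'q'^d-\lambda q^d)$ has
entries in $\Zt$, and its residue modulo $2$ is
\[
 \bigl\langle q^{[j]},\ q^{[d-2j-1]}\delta+\varepsilon q^{[d-2j]}\bigr\rangle_j.
\]
\end{corollary}

\begin{proof}
Let $\Psi(q):=\Phi_j(q^d)$. Since $s-v(\lambda)\ge1$, Taylor expansion shows that
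the expression is integral and congruent to
$D\Psi(q)\delta+\varepsilon\Psi(q)$. By Lemma~\ref{lem:frob}, we may
differentiate $(q^{[j]})^2q^{[d-2j]}$ in place of $\Psi$. The square has
derivative zero modulo $2$. The derivative of $q^{[d-2j]}$ equals
$q^{[d-2j-1]}\delta$ in $A$.
\end{proof}

\subsection{Simultaneous diagonalization}

The following takes the place of Jennrich's eigenvalue computation over $\F$.

\begin{lemma}\label{lem:sep}
Suppose we are given linear maps $D_e\colon V\to V'$ of $\F$-spaces, with
$D_eb_i=c_{i,e}b_i'$ for an unknown basis $(b_i)$ of $V$ and unknown linearly
independent $b_i'\in V'$. If the vectors $c_i=(c_{i,e})_e$ are pairwise distinct,
then they can be computed in polynomial time.
\end{lemma}

\begin{proof}
Assume $V\neq0$ and start with $K=V$. For each $e$ in turn, replace $K$ by
$K\cap\ker D_e$, unless this space is zero. Then $K$ is always spanned by a
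nonempty subset of the $b_i$. In the end, $c_i$ is constant on that subset, so
$K=\F b_i$ for a single $i$. Read off $c_i$ from the vectors $D_eb_i$. Divide $V$
by $b_i$ and $V'$ by the span of the $D_eb_i$, and repeat.
\end{proof}

\section{A two-adic algorithm for POF decomposition}

\subsection{Overview of ideas and techniques}

\subsubsection*{First idea: Space recovery modulo two}
For a quadratic form $q=\sum_{x\le y}q_{xy}X_xX_y$, one has
\[
 [X_1^2X_2^2X_3X_4]\,q^3=3\,q_{12}^2\,q_{34}+6\,(\cdots).
\]
Arrange such coefficients in a matrix, with rows indexed by the squared variables
and columns by the others. The first term gives a matrix of rank one. All terms
that spoil this structure are even. Modulo $2$, a sum of $m$ cubes thus yields a
matrix of size $\Theta(n^2)$ and rank $m$, whose image is the span of the
residues. Lemmas \ref{lem:pairing} and \ref{lem:frob} do the same for the span of
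the $q_i^{[j]}$, with a matrix of format $n^{kj}\times n^{k(d-2j)}$. Balancing the
two sides explains the exponent $kd/3$.

\subsubsection*{Second idea: Lifting digit by digit}
Once the individual residues are known, Corollary~\ref{cor:lin} makes the next
binary digits the solution of a linear system. An addend whose weight has
valuation $s$ is invisible modulo $2^s$. We detect it at the moment when the
other addends are known to that precision.

\subsection{Algorithms}

For a symmetric tensor $T\in\Lambda_k^{\otimes3}$ with coordinates $T(e,e',e'')$,
put
\[
 \rho(T):=\sum_{\{e,e',e''\}}T(e,e',e'')\,X_eX_{e'}X_{e''}\in\Lambda_{3k}.
\]
The sum runs over the unordered triples of pairwise disjoint $k$-sets. Comparing
coefficients gives
\begin{equation}\label{eq:rho}
 \rho(q^{\otimes3})=q^{[3]},\qquad
 \rho(q\otimes q\otimes u+q\otimes u\otimes q+u\otimes q\otimes q)=q^{[2]}u.
\end{equation}
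In particular, $q^{[2]}q=q^{[3]}$ in $\Lambda$. Recall the number $a$ from
\eqref{eq:a}.

\begin{defi}\label{def:nd}
A tuple $(q_1,\dots,q_m)\in\F[X]_k^m$ is \emph{nondegenerate} if the following
conditions hold.
\begin{enumerate}[(N1)]
\item For $a\le j\le d$, the elements $q_1^{[j]},\dots,q_m^{[j]}$ have no syzygies
 of degree less than $k$, neither in $A$ nor in $\Lambda$. In particular, they
 are linearly independent.
\item For each $i$ and each set $Y$ of at most $2k$ variables, there are pairwise
 disjoint $k$-sets $e_1,\dots,e_d$ outside $Y$ such that
 \[
  q_i|_{Y\cup e_1\cup\dots\cup e_d}=q_i|_Y+X_{e_1}+\dots+X_{e_d}.
 \]
 Here, restriction means setting all other variables to zero.
\item If $d=3$, then $\rho$ is injective on the symmetric tensors in
 $U^{\otimes3}$, where $U\subseteq\Lambda_k$ is the span of the $q_i$.
\end{enumerate}
\end{defi}

\begin{theorem}\label{thm:algo}
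Up to order and rescaling, a form $f\in\Q[X]_{kd}$ has at most one decomposition
\eqref{eq:pof} with nonzero rational weights and integer addends whose residues
modulo $2$ are nondegenerate. If it has one, then Algorithm~\ref{alg} computes it
with $(nB)^{\mathcal O(1)}$ bit operations.
\end{theorem}

Condition (N2) is used only through the next lemma.

\begin{lemma}\label{lem:local}
Let $q\in\F[X]_k$ satisfy \textup{(N2)}, and let $\mu_0$ be a monomial with
$q_{\mu_0}=1$.
\begin{enumerate}[(a)]
\item Let $1\le b\le d$, $\varepsilon\in\F$ and $\delta\in\F[X]_k$ with
 $\delta_{\mu_0}=0$. If $q^{[b-1]}\delta+\varepsilon q^{[b]}=0$ in $A$, then
 $\delta=0$ and $\varepsilon=0$.
\item The form $q$ can be computed in polynomial time from its image in $\Lambda$
 and from $q^{[a]}\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mu$ be a monomial of degree $k$. Apply (N2) to the set $Y$ of variables
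of $\mu\mu_0$. For $\nu\in\{\mu,\mu_0\}$, the monomial
$\nu X_{e_1}\cdots X_{e_{b-1}}$ is nonzero in $A$. Its coefficient in the given
equation is
\[
 \delta_\nu+q_\nu\,(\varepsilon+\delta_{e_1}+\dots+\delta_{e_{b-1}})=0.
\]
Taking $\nu=\mu_0$ shows that the bracket vanishes, so $\delta_\mu=0$. As $\mu$
was arbitrary, $\delta=0$, and then $\varepsilon=0$.

(b) Let the \emph{excess} of a monomial be its degree minus the number of its
variables. It is superadditive under multiplication. We compute $q_\mu$ by
induction on the excess of $\mu$. Excess zero is given, so let $\mu$ involve a
set $Y$ of fewer than $k$ variables. By exhaustive search, find disjoint $k$-sets
$e_1,\dots,e_{a-1}$ outside $Y$ such that the $X_{e_l}$ are the only squarefree
monomials of $q$ on $Y\cup e_1\cup\dots\cup e_{a-1}$. They exist by (N2).

Consider the coefficient of $\mu X_{e_1}\cdots X_{e_{a-1}}$ in $q^{[a]}$. Each
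nonzero term uses at least one monomial that is not squarefree. If it uses
exactly one, the term is $q_\mu$. If it uses several, each has smaller excess
than $\mu$, so the term is known. This determines $q_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Fix an order on the monomials. Rescale each $q_i$ so that its first odd
coefficient is $1$, and call such a form \emph{normalized}. The rescaled form lies
in $\Zt[X]_k$. Its residue and the valuation $v_i:=v(\lambda_i)$ do not change,
and $-B<v_i<B$.

The algorithm runs in stages $s=-B,-B+1,\dots$. At stage $s$, put
\[
 I:=\{i:v_i<s\},\qquad J:=\{i:v_i=s\}.
\]
We maintain the following invariant. At the start of stage $s$, we know for each
$i\in I$ a number $\tilde\lambda_i\in\Z[1/2]$ and a normalized form
$\tilde q_i\in\Z[X]_k$ such that
\begin{equation}\label{eq:inv}
 \lambda_i=\tilde\lambda_i+2^s\varepsilon_i,\qquad
 q_i=\tilde q_i+2^{s-v_i}\delta_i,\qquad
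 \varepsilon_i\in\Zt,\ \delta_i\in\Zt[X]_k.
\end{equation}
In particular, $v_i=v(\tilde\lambda_i)$ and $q_i\bmod2$ are known for $i\in I$.
At the first stage, $I$ is empty.

Compute $r:=2^{-s}(f-\sum_{i\in I}\tilde\lambda_i\tilde q_i^d)$. In the rest of
the stage, $q_i,\delta_i,\varepsilon_i$ stand for residues modulo $2$. By
Lemma~\ref{lem:frob} and Corollary~\ref{cor:lin}, $\Phi_j(r)$ is integral and
\begin{equation}\label{eq:res}
 \Phi_j(r)\equiv\sum_{i\in I\cup J}\langle q_i^{[j]},P_{i,j}\rangle_j,\qquad
 P_{i,j}:=\begin{cases}
 q_i^{[d-2j-1]}\delta_i+\varepsilon_iq_i^{[d-2j]},&i\in I,\\
 q_i^{[d-2j]},&i\in J.\end{cases}
\end{equation}
By Lemma~\ref{lem:pairing}(a), we thus know the tensors
\[
 M_j:=\sum_{i\in I\cup J}q_i^{[j]}\otimes P_{i,j}\in A_{kj}\otimes\Lambda_{k(d-2j)}.
\]

\smallskip\noindent\textbf{Step 1: The spans.}
Let $\widehat W_j\subseteq A_{kj}$ be the span of the $q_i^{[j]}$ with
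$i\in I\cup J$, and let $W_j$ be its image in $\Lambda$. Suppose $j\ge a$ and
$d-2j\ge a$. Reduce the first factor of $M_j$ modulo the known elements
$q_i^{[j]}$, $i\in I$. This leaves $\sum_{i\in J}q_i^{[j]}\otimes q_i^{[d-2j]}$,
and both families are linearly independent by (N1). The row and column spaces of
this matrix, together with the known elements, give $\widehat W_j$ and
$W_{d-2j}$.

With $j=a$, we obtain $\widehat W_a$ and $W_a$. If $d\ge4$, we also obtain
$W_{a+1}$. For this, use $j=a$ if $d=3a+1$, and $j=a+1$ if $d\ge3a+2$.

\smallskip\noindent\textbf{Step 2: The squarefree coefficients.}
Suppose first that $d\ge4$. By (N1), multiplication identifies
$W_a\otimes\Lambda_{k-1}$ with a subspace of $\Lambda$. By \eqref{eq:der},
$\partial_x$ is therefore a computable map
\[
 W_{a+1}\to W_a\otimes\Lambda_{k-1},\qquad
 q_i^{[a+1]}\mapsto q_i^{[a]}\otimes\partial_xq_i.
\]
For a $k$-set $e$, choose $x\in e$ and take the coefficient of
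$X_{e\setminus\{x\}}$ in the second factor. This gives
$D_e\colon W_{a+1}\to W_a$ with $D_eq_i^{[a+1]}=q_{i,e}\,q_i^{[a]}$.

Now suppose that $d=3$. For $i\in I$, choose a functional $\xi_i$ on $A_k$ that is
$1$ on $q_i$ and $0$ on the other $q_l$, $l\in I$. Applying it to the first factor
of $M_1$ gives
\[
 p_i=\delta_i+\varepsilon_iq_i+u_i\in\Lambda_k,\qquad\text{with some unknown }u_i\in W_1.
\]
By \eqref{eq:res} and \eqref{eq:rho}, we have
$M_0+\sum_{i\in I}q_i^{[2]}p_i=\rho(T)$, where
\[
 T=\sum_{i\in I}(q_i\otimes q_i\otimes u_i+q_i\otimes u_i\otimes q_i
   +u_i\otimes q_i\otimes q_i)+\sum_{i\in J}q_i^{\otimes3}\in W_1^{\otimes3}.
\]
By (N3), solving a linear system yields $T$. Project its first two factors to
$V:=W_1/\langle q_i:i\in I\rangle$, which kills the first sum. Take the
coefficient of $X_e$ in the third factor. The result is
$D_e=\sum_{i\in J}q_{i,e}\,q_i\otimes q_i$, which we view as a map $V^\vee\to V$.

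In both cases, Lemma~\ref{lem:sep} applies, since the images of the $q_i$ in
$\Lambda$ are pairwise distinct by (N1). It returns these images for all $i\in J$.

\smallskip\noindent\textbf{Step 3: The other coefficients.}
The projection $\widehat W_a\to W_a$ is bijective by (N1). Hence we know
$q_i^{[a]}\in A$ for $i\in J$. Lemma~\ref{lem:local}(b) gives the full residues
$q_i\in\F[X]_k$.

\smallskip\noindent\textbf{Step 4: The next digits.}
By (N1) and Lemma~\ref{lem:pairing}(b), we can solve \eqref{eq:res} with $j=a$ for
the $P_{i,a}\in A$. Let $i\in I$. Since both forms in \eqref{eq:inv} are
normalized, $\delta_i$ vanishes at the first monomial of the residue $q_i$. By
Lemma~\ref{lem:local}(a), one more linear system gives the residues of $\delta_i$
and $\varepsilon_i$. Lift all residues to $\{0,1\}$. For $i\in I$, add
$2^s\varepsilon_i$ to $\tilde\lambda_i$ and $2^{s-v_i}\delta_i$ to $\tilde q_i$.
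For $i\in J$, put $\tilde\lambda_i=2^s$ and let $\tilde q_i$ be the lifted residue.
This establishes \eqref{eq:inv} for $s+1$.

\smallskip
Stop on reaching $s=(2d+4)B$. Then $I$ contains all indices. The numbers
$2^{-v_i}\lambda_i$ and the coefficients of the normalized addends are known
modulo $2^{(2d+3)B}$. Their numerators and denominators are less than $2^L$ in
absolute value, where $L=(d+1)B$. An element of $\Zt$ of this size is recovered
from its residue modulo $2^{2L+1}$ by rational reconstruction
\cite[Section~5.10]{vzGG}.

Condition (N1) gives $m\le n^{ka}$. There are $\mathcal O(B)$ stages, and each
takes $(nB)^{\mathcal O(1)}$ bit operations. Finally, if $f$ had two
decompositions as in the statement, then a run with $B$ bounding both would output
each of them. So they coincide.
\end{proof}

\begin{algo}[Two-adic powers-of-forms decomposition]\label{alg}\ \\
\textbf{Input:} A form $f\in\Q[X]_{kd}$ and a bound $B$.\\
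\textbf{Assumption:} $f$ has a decomposition as in $(\mathrm{PoF})$ with
nondegenerate residues.\\
\textbf{Output:} The pairs $(\lambda_i,q_i)$, with normalized addends.\\
\textbf{Procedure:} Start with an empty list of pairs
$(\tilde\lambda_i,\tilde q_i)$. For $s=-B,\dots,(2d+4)B-1$:
\begin{enumerate}[1.]
\item Form the residual $r$ and read the spans off the tensors $M_j$.
\item Diagonalize the maps $D_e$ to find the new addends in $\Lambda$.
\item Complete them to forms over $\F$ by Lemma~\ref{lem:local}(b).
\item Add one digit to each old pair, and append the new pairs.
\end{enumerate}
Apply rational reconstruction to the list and return it.
\end{algo}

\section{Verification of the requirements}

In this section, $q_1,\dots,q_m$ are independent and uniform in $\F[X]_k$, and $n$
is large. Over $\F$, a single good example says nothing about a random one, so the
usual genericity arguments are not available. We treat the three conditions in
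turn.

\subsection{First condition: Syzygies of low degree}

For general forms over an infinite field, linear syzygies were studied by
Hochster and Laksov \cite{HL}. Here, the forms $q_i^{[j]}$ are special and the
field is small, so we count syzygies with characters.

\begin{prop}\label{prop:N1}
If $m\le cn^{ka}$ for a small constant $c$, then \textup{(N1)} fails with
probability at most $2^{-\Omega(n^k)}$.
\end{prop}

\begin{proof}
Fix $R\in\{A,\Lambda\}$, $a\le j\le d$ and $0\le t<k$. Note that
$\dim R_t\le n^{k-1}$. For a functional $\varphi$ on $R_{kj+t}$ and
$\delta\in R_t$, put
\[
 \beta(\varphi,\delta):=\E_q(-1)^{\varphi(q^{[j]}\delta)}.
\]
By orthogonality of characters, the expected number of syzygies of degree $t$,
including the zero syzygy, is
\begin{equation}\label{eq:count}
 \E_\varphi\Bigl(\sum_{\delta\in R_t}\beta(\varphi,\delta)\Bigr)^m,
\end{equation}
where $\varphi$ is uniform.

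Choose $k$ disjoint groups of variables, each made of $j$ blocks of size
$\ell=\lfloor n/(kj)\rfloor$. Put $N=\binom\ell k=\Theta(n^k)$ and
$\eta=(j\,2^{-N/4})^{1/2^j}$. Call $\delta$ \emph{bad} for $\varphi$ if
$|\beta(\varphi,\delta)|>\eta$. Let $r(\varphi)$ be the dimension of the span of
the bad elements. Then
\begin{equation}\label{eq:inner}
 \Bigl|\sum_\delta\beta(\varphi,\delta)\Bigr|
 \le2^{r(\varphi)}+2^{n^{k-1}}\eta\le2^{r(\varphi)}\bigl(1+2^{-\Omega(n^k)}\bigr).
\end{equation}

We claim that fixed linearly independent $\delta_1,\dots,\delta_r$ are all bad
with probability at most $2^{-c_1rn^{kj}}$, for a constant $c_1>0$. Each monomial
of degree $t<k$ misses one of the $k$ groups. The map
$\delta\mapsto(\delta|_{G=0})_G$, with $G$ running over the groups, is thus
injective. So for some group $G$, at least $r/k$ of the $\delta_l$ have linearly
independent restrictions $\delta_l|_{G=0}$. Keep only those.

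Let $V_1,\dots,V_j$ be the spaces of squarefree $k$-forms on the blocks of $G$.
The function $q\mapsto\varphi(q^{[j]}\delta_l)$ has degree at most $j$. Its
iterated difference in directions $u_1\in V_1,\dots,u_j\in V_j$ is the multilinear
form
\[
 T_l(u_1,\dots,u_j):=\varphi(u_1\cdots u_j\,\delta_l).
\]
For a real function $F$ and a subspace $V$, Cauchy--Schwarz gives
$(\E_qF(q))^2\le\E_{q}\E_{u\in V}F(q)F(q+u)$. Applying this $j$ times yields
\[
 |\beta(\varphi,\delta_l)|^{2^j}\le\bias(T_l):=\E_u(-1)^{T_l(u)}.
\]
The products $\delta_lX_{e_1}\cdots X_{e_j}$, with one $k$-set from each block of
$G$, are linearly independent in $R$. Indeed, their components of degree $kj$ in
the variables of $G$ are $\delta_l|_{G=0}\,X_{e_1}\cdots X_{e_j}$, and these are
independent. Hence the $T_l$ are independent uniform $j$-linear forms. By
Lemma~\ref{lem:bias}, each has bias above $j\,2^{-N/4}$ with probability at most
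$2^{-\Omega(N^j)}$. This proves the claim.

A union bound gives $\Pr[r(\varphi)=r]\le2^{r(n^{k-1}-c_1n^{kj})}$. By
\eqref{eq:inner}, the expectation \eqref{eq:count} is at most
\[
 \bigl(1+2^{-\Omega(n^k)}\bigr)^m\sum_{r\ge0}2^{r(m+n^{k-1}-c_1n^{kj})}
 =1+2^{-\Omega(n^k)},
\]
provided that $c\le c_1/2$. Markov's inequality, applied to the number of nonzero
syzygies, concludes the proof.
\end{proof}

\subsection{Second condition: Local patterns}

\begin{prop}\label{prop:N2}
If $m\le n^{ka}$, then \textup{(N2)} fails with probability at most
$2^{-\Omega(n)}$.
\end{prop}

\begin{proof}
Fix $i$ and $Y$. Choose $\lfloor(n-2k)/(kd)\rfloor$ candidates $(e_1,\dots,e_d)$
on pairwise disjoint sets of variables outside $Y$. A candidate succeeds if a
bounded number of coefficients take prescribed values. Different candidates
involve disjoint sets of coefficients. So all fail with probability
$2^{-\Omega(n)}$. There are only polynomially many pairs $(i,Y)$.
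\end{proof}

\subsection{Third condition: Cubic relations}

Condition (N3) is a version in characteristic two of the absence of cubic
relations required in \cite{Blo}. Choose $3k$ disjoint blocks of variables, and
let $Z_w$ be the space of linear forms on block $w$. For a set $S$ of blocks, put
$Z_S:=\bigotimes_{w\in S}Z_w\subseteq\Lambda$. For a set $E$ of $k$ blocks, let
$Q_E\colon\F^m\to Z_E$ send the $i$-th unit vector to the component of $q_i$ in
$Z_E$. The $Q_E$ are independent uniform linear maps. For a symmetric tensor
$T\in(\F^m)^{\otimes j}$ and $|S|=kj$, put
\[
 \rho_S(T):=\sum_{\{E_1,\dots,E_j\}}(Q_{E_1}\otimes\dots\otimes Q_{E_j})\,T\in Z_S,
\]
summing over the partitions of $S$ into $k$-sets. For $S=\{1,\dots,3k\}$, this is
the component of $\rho$ in $Z_S$, written in the basis $q_1,\dots,q_m$ provided by
(N1). So it suffices to show that this map is injective.

For $w\in S$, define the \emph{star map} of $(S,w)$ by
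\[
 \bigoplus_{E:\ w\in E\subseteq S}\F^m\otimes Z_{S\setminus E}\longrightarrow Z_S,
 \qquad(y_E)_E\longmapsto\sum_E(Q_E\otimes\mathrm{id})\,y_E.
\]
It sends the family $y_E=(\mathrm{id}\otimes\rho_{S\setminus E})T$ to
$\rho_S(T)$.

\begin{prop}\label{prop:N3}
If $m\le cn^k/\log n$ for a small constant $c$, then \textup{(N3)} fails with
probability at most $n^{-11}$.
\end{prop}

\begin{proof}
Take blocks of size $\ell=\lfloor n/(3k)\rfloor$. If all star maps are injective,
then all $\rho_S$ are injective, by induction on $|S|$.

Fix $(S,w)$, and let $g$ be the number of summands of the star map. Cut block $w$
into batches of $\lceil(m+1)/\ell^{k-1}\rceil$ variables. There are
$\Omega(\min\{n,n^k/m\})$ full batches. The components of the star map that belong
to different batches are independent random linear maps. Let $L$ be one of them,
and let $K$ be a fixed subspace of the domain. We claim that
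\begin{equation}\label{eq:shrink}
 \E\rk(L|_K)\ge\frac{\dim K}{4g}.
\end{equation}
Choose $E$ such that the projection of $K$ to summand $E$ has dimension at least
$(\dim K)/g$. Obtain $L'$ from $L$ by resampling $Q_E$. Then $L-L'$ is this
projection followed by $Q\otimes\mathrm{id}$, where $Q$ is a uniform matrix with
$m$ columns and at least $m+1$ rows. Such a matrix is injective with probability
at least $1/2$. Since $L$ and $L'$ have the same law, subadditivity of the rank
gives \eqref{eq:shrink}.

Reveal the batches one at a time. Each multiplies the expected dimension of the
common kernel by at most $1-1/(4g)$. The initial dimension is
$n^{\mathcal O(1)}$. For small $c$, the final expectation is therefore at most
$n^{-12}$. There are boundedly many pairs $(S,w)$.
\end{proof}

For quadratics, the logarithm can be removed. We need a simple counting lemma.

\begin{lemma}\label{lem:first}
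Let $P\times C\to C'$ be a bilinear map of $\F$-spaces. Suppose that for every
subspace $D\subseteq C$, the span $P\cdot D$ has dimension at least
$\kappa\dim D$, where $\kappa\ge2(m+\dim C)$. For independent uniform
$p_1,\dots,p_m\in P$, the map $(\delta_i)\mapsto\sum_ip_i\delta_i$ is injective on
$C^m$ with probability at least $1-2^{1-\kappa/2}$.
\end{lemma}

\begin{proof}
At most $2^{r(m+\dim C)}$ tuples $(\delta_i)$ span a space $D$ of dimension $r$.
For each, the sum is uniform on $P\cdot D$, so it vanishes with probability at
most $2^{-\kappa r}$. Sum over $r\ge1$.
\end{proof}

The next proof splits blocks and removes them one by one. This is inspired by the
proof of tightness for the quantum local lemma in \cite{HLSZ}.

\begin{prop}\label{prop:N3quad}
If $k=2$ and $m\le cn^2$ for a small constant $c$, then \textup{(N3)} fails with
probability at most $2^{-\Omega(n^2)}$.
\end{prop}

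\begin{proof}
Let $\ell=2\lfloor n/2456\rfloor$ and assume $m\le\ell^2/25$. Give the blocks
$1,2,4,6$ size $\ell$, block $5$ size $24\ell$, and block $3$ size $1200\ell$. We
apply Lemma~\ref{lem:first} a bounded number of times, always with
$\kappa=\Omega(n^2)$, and we assume that its conclusion holds each time. We also
assume that $Q_{26}$ is injective, which fails with probability at most
$2^{m-\ell^2}$.

First, the star map of $(\{1,2,5,6\},5)$ is injective. Indeed, take
$P=\bigoplus_uZ_5\otimes Z_u$ and $C=\bigoplus_uZ_{\{1,2,6\}\setminus\{u\}}$ with
$u\in\{1,2,6\}$, and the product $\sum_up_u\delta_u$. A subspace $D\subseteq C$
has a projection to one summand of dimension at least $(\dim D)/3$. So
$\kappa=8\ell^2\ge2(m+3\ell^2)$ works.

For $S\subseteq\{3,4,5,6\}$, let $C_S$ be the quotient of $Z_S$ by all subspaces
$\im Q_E\otimes Z_{S\setminus E}$ with $E\subseteq S$. Split each block into
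halves, so that $Z_w=Z_w'\oplus Z_w''$. For $w\in S$, the space $C_S$ is the
cokernel of the induced star map
\[
 \bigoplus_{u\in S\setminus\{w\}}\F^m\otimes C_{S\setminus\{u,w\}}
 \longrightarrow Z_w\otimes C_{S\setminus\{w\}}.
\]
Call $(S,w)$ \emph{good} if the component of this map in
$Z_w''\otimes C_{S\setminus\{w\}}$ is injective. In that case, the image meets
$Z_w'\otimes C_{S\setminus\{w\}}$ trivially, so
\begin{equation}\label{eq:free}
 Z_w'\otimes C_{S\setminus\{w\}}\longrightarrow C_S\quad\text{is injective.}
\end{equation}

We show by induction on $|S|$ that all pairs with $S\subseteq\{4,5,6\}$ are good,
and that $(\{3,4,5,6\},3)$ is good. The case $|S|=1$ is trivial. For the step,
condition on the $Q_E$ with $E\subseteq S\setminus\{w\}$. Apply
Lemma~\ref{lem:first} to
\[
 P=\bigoplus_uZ_w''\otimes Z_u,\qquad C=\bigoplus_uC_{S\setminus\{u,w\}},\qquad
 C'=Z_w''\otimes C_{S\setminus\{w\}}.
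\]
By \eqref{eq:free} for the pairs $(S\setminus\{w\},u)$, the projection argument
above gives $\kappa=\ell\dim Z_w/12$. If $|S|\le3$, then $\kappa\ge\ell^2/12$ and
$\dim C=\mathcal O(\ell)$. If $w=3$, then $\kappa=100\ell^2$ and
$\dim C\le49\ell^2$. In both cases, $\kappa\ge2(m+\dim C)$.

Now let $\rho_{\{1,\dots,6\}}(T)=0$. Map this equation to
$Z_{\{1,2\}}\otimes Z_3''\otimes C_{\{4,5,6\}}$. A perfect matching that pairs $3$
with $1$ or $2$ has an edge inside $\{4,5,6\}$, so its term vanishes. The other
terms are grouped by the partner of $3$. Since $(\{3,4,5,6\},3)$ is good, the
group of the partner $4$ shows that every slice $T'$ of $T$ satisfies
\[
 (Q_{15}\otimes Q_{26}+Q_{25}\otimes Q_{16}+Q_{56}\otimes Q_{12})\,T'
 \ \in\ \im Q_{56}\otimes Z_{\{1,2\}}.
\]
The star map of $(\{1,2,5,6\},5)$ is injective, so
$(\mathrm{id}\otimes Q_{26})T'=0$. Hence $T'=0$, and $T=0$.
\end{proof}

\subsection{Proof of the main results}

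\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions \ref{prop:N1}, \ref{prop:N2}, \ref{prop:N3} and \ref{prop:N3quad},
a uniform tuple is nondegenerate with probability at least $1-n^{-10}$. Apply
Theorem~\ref{thm:algo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smoothed}]
Apply Theorem~\ref{thm:main} to the integer forms $q_i/h$, with weights
$\lambda_ih^d$. In case (a), their residues are exactly uniform.

In case (b), put $\tau=\varrho/h\ge1$. Outside the half-integers,
$(-1)^{\operatorname{round}(x)}$ equals its Fourier series
$\frac4\pi\sum_{l\ge0}\frac{(-1)^l}{2l+1}\cos((2l+1)\pi x)$. Its expectation under
any Gaussian of variance $\tau^2$ is thus at most $2e^{-\pi^2\tau^2/2}$ in
absolute value. There are $n^{\mathcal O(1)}$ independent coefficients. For large
$C$, the law of the residues is therefore within total variation distance
$n^{-10}$ of the uniform law.
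\end{proof}

\section{Applications}

For a random vector $Y$, write $\mathcal M_j:=\E[(Y^TX)^j]$ for its moment forms.

\subsection{Mixtures of Gaussians with arbitrary means}

The moments of a noncentered Gaussian are not powers of a quadratic form.
However, they differ from such powers by terms that our congruences do not see.

\begin{proof}[Proof of Theorem~\ref{thm:gmm}]
Let $Y$ be the mixture, scaled by $H$. Put $\ell_i:=H\mu_i^TX$ and
$q_i:=H^2c_i+\ell_i^2$. These are integer forms, and the residues of the $q_i$ are
independent and uniform. With probability at least $1-n^{-10}$, they are
nondegenerate for $(k,d)=(2,3)$. Assume that this is the case.

(a) A real Gaussian with mean $\ell$ and second moment $q$ has the moments
$3q^2-2\ell^4$, $15q^2\ell-20q\ell^3+6\ell^5$ and $15q^3-30q\ell^4+16\ell^6$ in
degrees $4,5,6$. Hence
\begin{align*}
 g_4:=\mathcal M_4/3&=\sum_i\lambda_i\bigl(q_i^2-\tfrac23\ell_i^4\bigr),\\
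 g_5:=\mathcal M_5/15&=\sum_i\lambda_i\bigl(q_i^2\ell_i-\tfrac43q_i\ell_i^3+\tfrac25\ell_i^5\bigr),\\
 g_6:=\mathcal M_6/15&=\sum_i\lambda_i\bigl(q_i^3-2q_i\ell_i^4+\tfrac{16}{15}\ell_i^6\bigr).
\end{align*}
For $j=0,1$, the entries of $\Phi_j(-2q\ell^4+\frac{16}{15}\ell^6)$ are polynomials
in the coefficients of $q$ and $\ell$ with coefficients in $2\Zt$. For $j=1$, this
is clear, as $\Phi_1$ only divides by $3$. The map $\Phi_0$ divides by $6$. But
$\ell^4\equiv\sum_x\ell_x^4X_x^4$ modulo $2$, and no exponent in $\Gamma_0$ has an
entry above $3$. So the relevant coefficients of $q\ell^4$ are even.

Run the stages of Algorithm~\ref{alg} without normalizing the addends. In addition
to \eqref{eq:inv}, maintain integer linear forms $\tilde\ell_i$ with
$\ell_i=\tilde\ell_i+2^{s-v_i}\zeta_i$, where $\zeta_i$ is integral. Subtract the
contributions of the current approximations from $g_4,g_5,g_6$, and divide by
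$2^s$. Call the results $r_4,r_5,r_6$.

By the previous paragraph, $r_6$ satisfies \eqref{eq:res}. Steps 1--3 did not use
the normalization, so they give the residues $q_i$ for $i\in J$. The first linear
system of Step~4 gives $\delta_i+\varepsilon_iq_i$ for $i\in I$. The Taylor
expansion from Corollary~\ref{cor:lin} also shows that, modulo $2$,
\[
 r_4\equiv\sum_{i\in I}\varepsilon_iq_i^2+\sum_{i\in J}q_i^2,\qquad
 r_5\equiv\sum_{i\in I}q_i^2(\zeta_i+\varepsilon_i\ell_i)+\sum_{i\in J}q_i^2\ell_i.
\]
Since the $q_i$ are linearly independent over $\F$, so are the $q_i^2$, and so are
the $q_i^2X_x$. Thus $r_4$ gives the $\varepsilon_i$, and with them the $\delta_i$.
Then $r_5$ gives $\zeta_i$ for $i\in I$ and $\ell_i$ for $i\in J$. This completes
the stage. Rational reconstruction yields $\lambda_i$, $\ell_i$ and $q_i$, and
hence all parameters.

(b) The components of $Y$ have integer means and covariance entries in
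$\frac12\Z$. So the expectation of each monomial of degree at most $6$ in $Y$ lies
in $(8H)^{-1}\Z$. The variance of such a monomial is
$\mathcal O(H^{\mathcal O(1)})$. By Chebyshev's inequality,
$(nH)^{\mathcal O(1)}$ samples estimate all these expectations to within
$1/(20H)$, with probability $0.99$. Round the estimates and apply (a), with bit
lengths $\mathcal O(\log(2H))$.
\end{proof}

\subsection{Centered Gaussians and higher moments}

\begin{corollary}
Let $d\ge3$ and $m\le cn^{2a}$, with $c$ and $n$ as in Theorem~\ref{thm:main}.
Consider a mixture of $m$ centered Gaussians with positive rational weights and
with random covariance forms as in Theorem~\ref{thm:gmm}. With probability at
least $1-n^{-10}$, its parameters are computed in polynomial time from
$\mathcal M_{2d-2}$, $\mathcal M_{2d}$ and a bound on their bit lengths.
\end{corollary}

\begin{proof}
We have $\mathcal M_{2j}=(2j-1)!!\sum_i\lambda_ic_i^j$. Theorem~\ref{thm:main}
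gives the terms $\lambda_ic_i^d$, and each $c_i$ up to a scalar. The squarefree
part of $(H^2c_i)^{d-1}/(d-1)!$ is that of $(H^2c_i)^{[d-1]}$. By (N1), the forms
$c_i^{d-1}$ are therefore linearly independent over $\Q$. A linear system gives
the terms $\lambda_ic_i^{d-1}$ of $\mathcal M_{2d-2}/(2d-3)!!$. Dividing
corresponding terms gives $c_i$, and then $\lambda_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} M. Avenda\~no, T. Krick and A. Pacetti.
Newton--Hensel interpolation lifting. \emph{Found. Comput. Math.} 6 (2006).
arXiv:math/0509026.

\bibitem{BHKX} M. Bafna, J.-T. Hsieh, P. K. Kothari and J. Xu.
Polynomial-time power-sum decomposition of polynomials. FOCS 2022.
arXiv:2208.00122.

\bibitem{BHL} I. Ben-Eliezer, R. Hod and S. Lovett.
Random low-degree polynomials are hard to approximate.
\emph{Comput. Complexity} 21 (2012).

\bibitem{BHHKK} A. Bhrushundi, P. Harsha, P. Hatami, S. Kopparty and M. Kumar.
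On multilinear forms: bias, correlation, and tensor rank. RANDOM 2020.

\bibitem{Blo} A. Taveira Blomenhofer.
Unique powers-of-forms decompositions from simple Gram spectrahedra.
arXiv:2305.06860.

\bibitem{BCMO} A. Taveira Blomenhofer, A. Casarotti, M. Micha{\l}ek and A. Oneto.
Identifiability for mixtures of centered Gaussians and sums of powers of
quadratics. arXiv:2204.09356.

\bibitem{CGKMS} P. Chandra, A. Garg, N. Kayal, K. Mittal and T. Sinha.
Learning arithmetic formulas in the presence of noise: a general framework and
applications to unsupervised learning. arXiv:2311.07284.

\bibitem{GKS} A. Garg, N. Kayal and C. Saha.
Learning sums of powers of low-degree polynomials in the non-degenerate case.
FOCS 2020. arXiv:2004.06898.

\bibitem{vzGG} J. von zur Gathen and J. Gerhard.
\emph{Modern Computer Algebra}, 3rd ed. Cambridge University Press, 2013.

\bibitem{GHK} R. Ge, Q. Huang and S. M. Kakade.
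Learning mixtures of Gaussians in high dimensions. STOC 2015. arXiv:1503.00424.

\bibitem{Har} R. A. Harshman. Foundations of the PARAFAC procedure.
\emph{UCLA Working Papers in Phonetics} 16 (1970).

\bibitem{HLSZ} K. He, Q. Li, X. Sun and J. Zhang.
Quantum Lov\'asz local lemma: Shearer's bound is tight. STOC 2019.

\bibitem{HL} M. Hochster and D. Laksov. The linear syzygies of generic forms.
\emph{Comm. Algebra} 15 (1987).

\bibitem{KST} N. Kaplan, A. Shpilka and Y. Tal.
PIT and reconstruction for sums of powers. arXiv:2611.07106.

\bibitem{ZSWB} I. Zadik, M. J. Song, A. S. Wein and J. Bruna.
Lattice-based methods surpass sum-of-squares in clustering. COLT 2022.
arXiv:2112.03898.

\end{thebibliography}

\appendix

\section{Bias of random multilinear forms}

Tail bounds of the following kind are known, see \cite{BHL,BHHKK}. We include a
proof of the version used in Proposition~\ref{prop:N1}.

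\begin{lemma}\label{lem:bias}
Fix $j\ge1$, and let $T$ be a uniform $j$-linear form on $(\F^N)^j$. For large
$N$,
\[
 \Pr\bigl[\bias(T)>j\,2^{-N/4}\bigr]\le2^{-\Omega(N^j)}.
\]
\end{lemma}

\begin{proof}
Put $\theta=2^{-N/4}$, and let $p_j$ be the probability in question. Biases of
multilinear forms lie in $[0,1]$. A nonzero linear form has bias zero, so
$p_1=2^{-N}$. A bilinear form has bias $2^{-\rk T}$. At most $2^{N^2/2}$ matrices
have rank at most $N/4$, so $p_2\le2^{-N^2/2}$.

Let $j\ge3$. We have $\bias(T)=\E_x\bias(T(x,\cdot))$. If this exceeds $j\theta$,
then more than a fraction $\theta$ of all $x$ satisfy
$\bias(T(x,\cdot))>(j-1)\theta$. These $x$ include $\lceil3N/4\rceil$ linearly
independent vectors. The slices of $T$ at fixed linearly independent vectors are
independent and uniform. A union bound gives $p_j\le2^{N^2}p_{j-1}^{3N/4}$, and
the claim follows by induction.
\end{proof}

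\end{document}
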